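\documentclass[manuscript,nonacm]{acmart}

\usepackage{enumitem}

\setcopyright{none}
\renewcommand\footnotetextcopyrightpermission[1]{}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bfseries\itshape{#1}.~}}
\newcommand{\op}[1]{\textbf{\textsc{#1}}}
\newcommand{\ctotal}{\mathrm{total}}
\newcommand{\cpath}{\mathrm{path}}
\newcommand{\cnear}{\mathrm{near}}
\newcommand{\cside}{\mathrm{side}}
\newcommand{\lca}{\mathrm{lca}}

\begin{document}

\title{Parallel batch queries on dynamic trees: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikram, Brady, Anderson and Blelloch showed that a dynamic forest of any degree
can process batches of $k$ edge updates, subtree queries, path queries, lowest
common ancestor (LCA) queries and nearest-marked-vertex queries in
$O(k+k\log(1+n/k))$ work and polylogarithmic span. Their proof designs an
algorithm for each query and imports the analysis of batch updates to
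rake-compress trees.

We give a shorter proof of the same bounds that assumes no result about dynamic
trees. We use topology trees, whose clusters meet the rest of the forest in at
most two vertices. One lemma turns all path and LCA queries into static queries
on a small forest, and one top-down pass answers the other two kinds. Updates
are analyzed by counting the edges that leave a single growing set of vertices.
No hash table is needed, so queries and deletions are deterministic at every
degree.
\end{abstract}

\maketitle

\section{Introduction}

A dynamic tree data structure stores a forest that changes by edge insertions
and deletions, and answers questions about it, such as the total weight of a
subtree or the lightest edge on a path. Sleator and Tarjan~\cite{ST83} gave the
first solution with logarithmic time per operation. Later designs include
topology trees~\cite{Fre85,Fre97}, Euler-tour trees~\cite{HK99}, top
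trees~\cite{AHLT05} and rake-compress (RC) trees~\cite{ABV05}.

In the batch-parallel setting $k$ operations arrive together, and the aim is to
serve them in $O(k\log(1+n/k))$ work and polylogarithmic span. Tseng et
al.~\cite{TDB19} achieved this for Euler-tour trees and Acar et
al.~\cite{AABDW20} for RC-trees, both with randomization. Anderson and
Blelloch~\cite{AB24} made RC-tree updates deterministic. Ikram et
al.~\cite{IBAB25} then obtained the bound for a wide range of queries on forests
of any degree. Since then, De Man et al.~\cite{UFO26} have given batch-parallel
topology trees and UFO trees, in which each query is a separate traversal, and
De Man and Dhulipala~\cite{DD26} have given randomized batch-parallel link-cut
trees.

In this paper we give a short proof of the theorem of Ikram et al.

\begin{theorem}[\cite{IBAB25}]\label{thm:main}
A weighted forest on $n$ vertices can be maintained at the following costs.
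\begin{itemize}[leftmargin=*]
\item Inserting and deleting $k$ edges takes $O(k+k\log(1+\frac nk))$ work and
  $O(\log^2 n)$ span.
\item Answering $k$ subtree queries over a commutative semigroup, or $k$
  nearest-marked-vertex queries, takes $O(k\log(1+\frac nk))$ work and
  $O(\log n)$ span.
\item Answering $k$ path queries (sums over a commutative group, minima or
  maxima), or $k$ LCA queries, takes $O(k+k\log(1+\frac nk))$ work and
  $O(\log n)$ span.
\end{itemize}
For bounded degree the bounds are deterministic. Otherwise the work bounds hold
in expectation and the span bounds with high probability (w.h.p.).
\end{theorem}

\noindent Our proof gives slightly more: its only randomized step groups the
inserted edges by endpoint. It differs from the original in three ways.
\begin{enumerate}[leftmargin=*]
\item \emph{Queries.} The original proves path and subtree decomposition
  theorems and builds five query algorithms. Its LCA algorithm alone uses a
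  level ancestor structure~\cite{BV94}, ancestor bitsets and a case analysis on
  the position of the root. Two lemmas, \ref{lem:sides} and~\ref{lem:skeleton},
  replace all of this.
\item \emph{Updates.} The original relies on the update theorem of~\cite{AB24}.
  We prove the bound directly, from one invariant (Lemma~\ref{lem:boundary}) and
  one recurrence (Lemma~\ref{lem:size}).
\item \emph{Arbitrary degree.} The original locates edges with a parallel hash
  table. We locate them with a path query.
\end{enumerate}

\noindent The ingredients have clear predecessors. Topology trees and
ternarization are due to Frederickson~\cite{Fre85,Fre97}. Batch updates to
topology trees appear in~\cite{UFO26}, and batch ternarization
in~\cite{IBAB25}. The plan of the update, which is to keep undisturbed
contractions, restore maximality, and show that the affected region has a small
frontier and therefore shrinks, follows~\cite{AABDW20,AB24}. The small forest of
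Lemma~\ref{lem:skeleton} is an unpruned form of the compressed path tree of
Anderson, Blelloch and Tangwongsan~\cite{ABT20}, and is related to the expose
operation of top trees~\cite{AHLT05}. Ikram et al.\ use compressed path trees
for minima and maxima only, and our top-down pass merges their passes for
subtrees and marked vertices. What we contribute is the common treatment of the
queries and the short analysis of updates.

\section{Background}

\subsection{Analysis and Models of Computation}

\myparagraph{The model}
We measure work and span on a CRCW PRAM. An operation on weights takes constant
time. When writes conflict an arbitrary one succeeds, as in~\cite{ABT20}, on
which the original proof relies. We use such conflicts only to collect equal
vertex names in an input batch. Appendix~\ref{app:common} shows that the weaker
Common rule suffices if inserted edges arrive as adjacency lists.

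Updates must leave a forest, and the operations in a batch are distinct. Hence
$k\le n^3$. For subtree and nearest-marked-vertex queries $k\le 2n$, so
$k=O(k\log(1+n/k))$ and the additive $k$ can be dropped, as in~\cite{IBAB25}.

\myparagraph{Parallel primitives}
On $m$ items, prefix sums, filtering and list ranking~\cite{CV88} take $O(m)$
work and $O(\log m)$ span deterministically. Merge sort takes $O(m\log m)$ work
and $O(\log m)$ span~\cite{Cole88}. Semisorting, which groups equal keys, takes
$O(m)$ expected work and $O(\log m)$ span w.h.p.\ in $m$~\cite{GSSB15}. The only
other results we assume concern static forests.

\begin{theorem}[Static forests]\label{thm:static}
Given the adjacency lists of an edge-weighted forest on $m$ vertices, and $q$
pairs of vertices, a deterministic CREW PRAM can do the following in $O(m+q)$
work and $O(\log(m+q))$ span.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
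\item Root every tree, and find for each vertex $v$ its root, its depth, and the
  sum $P(v)$ of the weights on its path to the root, for weights in a
  commutative group~\cite{TV85,CV88}.
\item Find $\lca(u,v)$ under this rooting for each connected pair
  $u,v$~\cite{SV88}.
\item Find a lightest edge on the path between each connected pair, for totally
  ordered weights~\cite{KPRS97}.
\end{enumerate}
\end{theorem}

\noindent Parts (b) and (c) are usually stated for one tree; for a forest, join
the roots to an extra vertex. Ikram et al.\ also use both as black boxes.
Something like (c) cannot be avoided, since Theorem~\ref{thm:main} verifies a
minimum spanning tree in linear work.

\subsection{Topology Trees}\label{sec:topology}

Let $F$ be a forest of maximum degree three on $N$ vertices. Call an edge of a
forest \emph{eligible} if the degrees of its ends sum to at most four. Put
$F_0=F$, let $M_i$ be any maximal matching among the eligible edges of $F_i$,
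and obtain $F_{i+1}$ by contracting $M_i$. This hierarchy is a \emph{topology
tree} for $F$.

A node of $F_i$ is a \emph{cluster} of level $i$. We identify it with the
connected set of vertices of $F$ contracted into it, so the edges of $F_i$ are
the edges of $F$ that join different clusters. The \emph{parent} of a cluster is
the cluster of the next level that contains it. A \emph{port} of a cluster is a
vertex in it that meets an edge leaving it.

Contracting an eligible edge creates a node of degree at most two and changes no
other degree. So each $F_i$ has maximum degree three, and a cluster of degree
three is a single vertex. Therefore \emph{every cluster has at most two ports}.

The next lemma bounds both the size of the hierarchy and the cost of an update.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $S$ be a set of nodes of $F_i$ that no edge of $M_i$ leaves. If $m$ edges
lie inside $S$ and $b$ edges leave it, then at least $m/12-b$ edges of $M_i$ lie
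inside $S$.
\end{lemma}

\begin{proof}
Call an edge \emph{good} if it is eligible in the induced forest $F_i[S]$, and
let $t$ nodes have degree three in that forest. An edge that is not good has an
end of degree three, so there are at most $3t$ of them. Every edge at a leaf is
good, and there are at least $t$ of these, because a tree with $j\ge1$ nodes of
degree three has $j+2$ leaves. Hence at least $m/4$ edges are good.

A good edge is eligible in $F_i$ unless it touches an edge leaving $S$, which
excludes at most $2b$ edges. By maximality, each remaining good edge is in $M_i$
or touches an edge of $M_i$, and that edge lies inside $S$. An eligible edge
touches at most two other edges, so at least $(m/4-2b)/3$ edges of $M_i$ lie
inside $S$.
\end{proof}

\myparagraph{Storage}
Let $\rho=11/12$. Taking $S$ to be all nodes shows that $F_i$ has fewer than
$N\rho^i$ edges, so we can stop after $O(\log N)$ levels. A cluster of degree
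zero is a whole tree. We store it only at the first level where it occurs, and
call it a \emph{root}. Level $i+1$ then stores at most $2N\rho^i$ clusters. A
stored cluster records its parent, its children, the edge joining its children,
and each leaving edge with the neighbor across it. Each level lists its stored
clusters in an array without gaps.

For a batch size $k$, define
\[
W(k)=k+k\log(1+N/k),\qquad
\ell(k)=\lceil\log_{1/\rho}(1+N/k)\rceil .
\]
The function $W$ is increasing and $W(k)\ge\log N$. Since
$N\rho^{\ell(k)}\le k$,
\begin{equation}\label{eq:split}
k\,\ell(k)=O(W(k)),\quad\text{and the levels $i\ge\ell(k)$ store $O(k)$ clusters
in total.}
\end{equation}

\section{Batch Queries on Topology Trees}\label{sec:queries}

Throughout this section $F$ has maximum degree three, and all algorithms are
deterministic.

\subsection{Cluster Summaries}

Each stored cluster $C$ keeps a \emph{summary} of constant size:
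\begin{itemize}[leftmargin=*]
\item $\ctotal(C)$, the semigroup sum of the vertices and edges inside $C$ (we
  adjoin an identity if necessary);
\item $\cpath(x,y)$ for ports $x,y$, consisting of the group sum, lightest edge,
  heaviest edge and length of the path from $x$ to $y$;
\item $\cnear(C,x)$ for each port $x$, the marked vertex of $C$ nearest to $x$,
  if there is one, with its distance.
\end{itemize}
A summary follows from those of the children in constant time. Suppose $C$ is
formed from $A$ and $B$ by the edge $ab$, with $a\in A$. Then $a$, $b$ and the
ports of $C$ are all ports of $A$ or $B$. We have
$\ctotal(C)=\ctotal(A)+w(ab)+\ctotal(B)$. For ports $x\in A$ and $y\in B$,
$\cpath(x,y)$ combines $\cpath(x,a)$, the edge $ab$ and $\cpath(b,y)$. Finally,
$\cnear(C,x)$ is the better of $\cnear(A,x)$ and $\cnear(B,b)$, after adding the
distance from $x$ to $b$ to the latter.

\subsection{Batch Query Strategies}

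Let $Q$ be the set of vertices named in a batch. We remove repetitions by having
each occurrence write its index to its vertex and keeping the winners. Suppose
$|Q|\le k$, and put $\ell=\ell(k)\ge1$. Call a stored cluster \emph{open} if it
contains a vertex of $Q$ or has level at least $\ell$. The parent of an open
cluster is open.

Opening all the high levels is cheap by~\eqref{eq:split}, and it makes the open
clusters easy to list. Levels $i\ge\ell$ already have their arrays. For each
level $i<\ell$ we use an array with one cell per vertex of $Q$. These vertices
climb in lockstep, flagging their ancestors and entering them in the arrays. A
climber stops at a root, and when two reach the same parent, the one from the
second child stops. Every open cluster is now listed once, in arrays of total
length $O(W(k))$, after $O(W(k))$ work and $O(\log N)$ span. The flags are
cleared after the batch.

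For an edge $xy$, let $T(x,y)$ be the component of $F-xy$ that contains $y$. Let
$\cside(x,y)$ consist of the semigroup sum of $T(x,y)$ and its marked vertex
nearest to $y$, with the distance.

\begin{lemma}[Sides]\label{lem:sides}
The values $\cside(x,y)$, for all $x\in Q$ and all neighbors $y$ of $x$, can be
computed in $O(W(k))$ work and $O(\log N)$ span.
\end{lemma}

\begin{proof}
Going down the levels, we compute for each open cluster $A$ the value
$\cside(x,y)$ of every edge $xy$ leaving it, where $x\in A$. A root has no such
edge. Otherwise let $C$ be the parent of $A$. Edges that also leave $C$ are
already done. The only other possibility is the edge $ab$ that joins $A$ to a
sibling $B$.

The tree $T(a,b)$ consists of $B$ and, for each other edge $xy$ leaving $B$, that
edge together with $T(x,y)$. These edges leave $C$, so their values are known.
The sum of $T(a,b)$ is $\ctotal(B)$ plus the weights of these edges and the sums
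of their sides. Its marked vertex nearest to $b$ is either $\cnear(B,b)$ or the
one recorded in some $\cside(x,y)$, whose distance grows by the lengths of
$\cpath(b,x)$ and $xy$. Each open cluster thus takes constant time.
\end{proof}

\begin{lemma}[Skeleton]\label{lem:skeleton}
In $O(W(k))$ work and $O(\log N)$ span we can build a forest $G$ on $O(W(k))$
vertices of $F$, including $Q$, with the following properties. Each edge $xy$ of
$G$ stands for the path from $x$ to $y$ in $F$ and is labelled with
$\cpath(x,y)$. Vertices of $Q$ that are connected in $F$ are connected in $G$,
and expanding the edges of their path in $G$ gives their path in $F$.
\end{lemma}

\begin{proof}
A \emph{piece} is either a single vertex of $Q$ or a child of an open cluster
that is not itself open. There are $O(W(k))$ pieces. They partition every tree
whose root is open, and this includes every tree that meets $Q$.

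The vertices of $G$ are $Q$ and the ports of the pieces. Its edges are the edges
of $F$ between pieces, and one \emph{shortcut} inside each piece with two ports,
labelled from the summary of that piece. A prefix sum numbers the vertices. Each
piece writes these numbers at its ports, and then builds their adjacency lists
in constant time.

The pieces are connected and disjoint, so expanding the shortcuts turns $G$ into
a subdivision of itself contained in $F$. Hence $G$ is a forest. A path of $F$
between vertices of $Q$ meets each piece it visits in a subpath whose ends are
vertices of $G$. That subpath is either one vertex or the expansion of the
piece's shortcut.
\end{proof}

\subsection{Batch Subtree and Nearest Marked Vertex Queries}

\begin{itemize}[leftmargin=*]
\item \op{BatchSubtreeWeight} receives pairs $(u,p)$ of adjacent vertices. For
  each it returns the semigroup sum of the subtree of $u$ when $p$ is its parent.
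\item \op{BatchNearestMarked} receives vertices $v$ and returns a nearest marked
  vertex to each. Edge lengths are non-negative.
\end{itemize}

\begin{theorem}[Batch subtree and nearest marked vertex queries]\label{thm:sub}
A batch of $k$ queries of either kind takes $O(W(k))$ work and $O(\log N)$ span.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sides}. The answer to $(u,p)$ is the sum in $\cside(p,u)$.
The answer to $v$ is $v$ if it is marked. Otherwise it is the best of the at
most three candidates in $\cside(v,y)$, after adding the length of $vy$ to each.
\end{proof}

\noindent To change $k$ marks at the same cost, take $Q$ to be the affected
vertices and recompute the summaries of the open clusters from the bottom up.

\subsection{Batch LCA and Path Queries}

\begin{itemize}[leftmargin=*]
\item \op{BatchLCA} receives triples $(u,v,r)$ and returns the LCA of $u$ and $v$
  when their tree is rooted at $r$. This is the unique vertex that lies on all
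  three paths between $u$, $v$ and $r$.
\item \op{BatchPathSum}, \op{BatchPathMin} and \op{BatchPathMax} receive pairs
  $(u,v)$. They return the group sum, the lightest edge and the heaviest edge of
  the path from $u$ to $v$.
\end{itemize}
A query whose vertices are not connected returns null. Vertex weights on paths
are treated in Appendix~\ref{app:vertex}.

\begin{theorem}[Batch LCA and path queries]\label{thm:path}
A batch of $k$ queries of any of these kinds takes $O(W(k))$ work and
$O(\log N)$ span.
\end{theorem}

\begin{proof}
Build $G$ by Lemma~\ref{lem:skeleton}. Every query has the same answer in $G$ as
in $F$. For connectivity and path queries this is immediate from the lemma. For
an LCA query, a vertex on all three paths in $G$ is on all three paths in $F$.

Now apply Theorem~\ref{thm:static} to $G$. Comparing roots decides connectivity.
Part (c) gives minima, and gives maxima when the order is reversed. A path sum
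is $P(u)+P(v)-2P(\lca(u,v))$. For $(u,v,r)$ we use the folklore rule of returning
the deepest of the three pairwise values of $\lca$. Say this is $c=\lca(u,v)$.
Then $c$ lies on the path from $u$ to $v$. It also lies between $u$ and its
ancestor $\lca(u,r)$, and between $v$ and its ancestor $\lca(v,r)$, so it is on
all three paths.
\end{proof}

\section{Ternarizing Arbitrary Degree Trees}\label{sec:ternarize}

Give each input edge an index in $\{1,\dots,n-1\}$, drawn from a stack of unused
indices, and reserve two extra vertices, called \emph{slots}, for each index.
The \emph{chain} of an input vertex $v$ is a path consisting of $v$ followed by
one slot for each edge at $v$, in any order. Each slot records whose chain it is
in. An input edge $uv$ becomes an edge, with the same weights, between its slot
in the chain of $u$ and its slot in the chain of $v$. Unused slots are isolated.

Slots are unmarked. Slots and chain edges carry neutral weights: the identity
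for sums, zero length, $+\infty$ for minima and $-\infty$ for maxima. The result
is a forest $F$ of maximum degree three on a fixed set of $N<3n$ vertices.

\begin{theorem}[Ternarization]\label{thm:ternarize}
A batch of $k$ input queries reduces to at most two batches of $k$ queries on
$F$. A batch of $k$ insertions, or of $k$ deletions, reduces to at most one such
batch and a change of the edges at $O(k)$ vertices of $F$. The additional cost
is $O(W(k))$ work and $O(\log n)$ span. It is deterministic except for insertions
at unbounded degree, where the work is expected and the span holds w.h.p.
\end{theorem}

\begin{proof}
Contracting the chains recovers the input forest, and maps the path between two
input vertices in $F$ onto their input path. So path and nearest-marked-vertex
queries have the same answers in $F$. A vertex on three paths maps to a vertex
on their three images, so the input LCA is the vertex whose chain contains the
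LCA in $F$.

To find the slots of an edge from its ends, give each input edge its index as an
additional integer weight, with zero on chain edges. If $uv$ is an input edge,
the path sum from $u$ to $v$ is its index. A subtree query $(u,p)$ then becomes
the subtree query on the two slots of $up$.

To delete edges, find their slots in this way and flag them. The flagged slots
form runs within the chains, and list ranking pairs the first slot of each run
with the last. Remove all edges at flagged slots, and join the predecessor of
each run to its successor, if it has one.

To insert edges, take unused indices, join the two slots of each, and group the
new slots by input vertex. Link the new slots of $v$ into a path and splice it
into the chain just after $v$.

It remains to do the grouping. If degrees are at most a constant $\Delta$, use
$\Delta$ rounds. In each round every ungrouped slot writes its name to its input
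vertex, and the winner joins that vertex's group. For unbounded degree, use
merge sort if $k\le\sqrt n$, when $k\log k=O(W(k))$. Otherwise use a semisort,
whose span bound then holds w.h.p.\ in $n$.
\end{proof}

\section{Dynamic Tree Contraction}\label{sec:update}

Let $F'$ be a new forest of maximum degree three on the vertices of $F$. We are
given $s$ \emph{sites}, which are vertices that include both ends of every
inserted or deleted edge, together with their new incident edges.

\begin{theorem}[Batch updates]\label{thm:update}
A topology tree for $F$ can be changed into one for $F'$, with its summaries,
deterministically in $O(W(s))$ work and $O(\log^2N)$ span.
\end{theorem}

\subsection{The Algorithm}

We build the levels $F'_0=F',F'_1,\dots$ in rounds, while growing a set $D$ of
vertices that initially consists of the sites. At the start of round $i$, the
set $D$ is a union of clusters of $F_i$ and also a union of clusters of $F'_i$.
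We call these clusters \emph{dirty}. The clusters outside $D$ are \emph{clean},
and are the same in $F_i$ and $F'_i$. A clean cluster contains no site, so its
edges, degree and summary are unchanged. Round $i$ has three steps.
\begin{enumerate}[leftmargin=*]
\item Add to $D$ the partner in $M_i$ of every dirty cluster.
\item Keep the edges of $M_i$ outside $D$, and extend them to a maximal matching
  $M'_i$ among the eligible edges of $F'_i$.
\item Add to $D$ the partner in $M'_i$ of every dirty cluster.
\end{enumerate}

\noindent The kept edges join clean clusters, so they are still eligible. After
Step~1 no edge of $M_i$ leaves $D$. By the maximality of $M_i$, every eligible
edge between clean clusters is therefore kept or touches a kept edge. So Step~2
need only examine edges with a dirty end, and the clusters added in Step~3 were
unmatched in $M_i$. At the end of the round, no edge of $M_i$ or $M'_i$ leaves
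$D$, and the two matchings agree outside $D$. This is the condition required at
the start of round $i+1$.

\subsection{Analysis}

Let $H$ be the forest $F$ without the deleted edges, so that $H$ is contained in
both $F$ and $F'$. Every edge leaving $D$ belongs to $H$.

\begin{lemma}[Boundary]\label{lem:boundary}
At all times, each component of $H[D]$ contains $j\ge1$ sites and meets at most
$3j$ edges leaving $D$. Hence $H[D]$ has at most $s$ components, and at most
$3s$ edges leave $D$.
\end{lemma}

\begin{proof}
This holds initially because degrees are at most three. Add clusters to $D$ one
at a time. An added cluster $B$ is clean, and is joined to a dirty cluster $A$ by
an edge that is eligible in $F_i$ or in $F'_i$. Let $t\ge1$ edges join $B$ to
$D$. Since $H$ is a forest, they reach $t$ different components, which merge
with $B$ into one. Their total number of leaving edges changes by $\deg B-2t$.

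This change is positive only if $\deg B=3$ and $t=1$. Eligibility then forces
$A$ to have degree one in the forest concerned. So the component reached by $B$
lies inside $A$ and had just one leaving edge. It now has two, and $2\le3j$.
\end{proof}

\begin{lemma}[Size]\label{lem:size}
In every round $i$, each of $F_i$ and $F'_i$ has $O(s)$ dirty clusters.
\end{lemma}

\begin{proof}
Fix either hierarchy, and let $d_i$ be its number of dirty clusters, stored or
not, at the start of round $i$. Steps~1 and~3 each add at most one cluster per
edge leaving $D$, so the round ends with $d\le d_i+6s$ dirty clusters. These
induce at most $s$ components and hence at least $d-s$ edges. At most $3s$ edges
leave them, none of which is in the matching. By Lemma~\ref{lem:shrink},
\[
d_{i+1}\le d-\frac{d-s}{12}+3s\le\frac{11}{12}\,d_i+9s .
\]
Since $d_0=s$, induction gives $d_i\le108s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:update}]
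We represent $D$ by lists of the stored dirty clusters of $F_i$ and $F'_i$. A
cluster that is not stored has no edges and needs no action. Steps~1 and~3 take
constant time per listed cluster.

In Step~2 the candidates are the eligible edges that have a dirty end and touch
no kept edge. Root the forest that they form, by Theorem~\ref{thm:static}(a).
Color each edge by the parity of the depth of its upper end and its position in
that end's adjacency list. Edges that touch get different colors, so a greedy
pass over the six colors finds a maximal matching.

Next create the new parents of the dirty clusters and compute their summaries.
Link each new parent, in both directions, to the parents of its children's
neighbors. The old and new parents form the lists for round $i+1$. Discard the
old clusters that were dirty at the start of the round. To keep the array of the
level free of gaps, fill the holes with surviving entries from its end and then
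append the new clusters; prefix sums do this in work linear in the number of
changes.

A round thus takes $O(\log N)$ span, and work linear in the number of stored
dirty clusters. By Lemma~\ref{lem:size}, the rounds $i<\ell(s)$ take $O(s)$ work
each. By~\eqref{eq:split}, applied to both hierarchies, the later rounds take
$O(s+\log N)$ work altogether. The totals are $O(W(s))$ work and $O(\log^2N)$
span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain a topology tree for the forest $F$ of Section~\ref{sec:ternarize}.
Start with no edges, and insert the initial forest as one batch. In a mixed
batch, perform the deletions first. Theorem~\ref{thm:ternarize} reduces each
operation to Theorems~\ref{thm:sub}, \ref{thm:path} and~\ref{thm:update}, with
$O(k)$ queries or sites. Since $N<3n$, the work is $O(k+k\log(1+n/k))$. The span
is $O(\log n)$ for queries and $O(\log^2n)$ for updates.
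\end{proof}

\section{Conclusion}

We have derived the bounds of Ikram et al.\ from two features of topology trees.
Clusters have at most two ports, which lets a batch of queries be answered from
the summaries of a few pieces. Matchings can be repaired inside a region that
only $O(k)$ edges leave, which makes a batch of updates cheap.

The only randomness left is in grouping inserted edges by endpoint, so a
deterministic grouping procedure within the same bounds would remove it. We have
not implemented these algorithms, and a natural next step is to compare them
with the implementation of~\cite{IBAB25}, particularly on LCA queries.

\appendix

\section*{Supplementary Material}

\section{Additional Information}

\subsection{Vertex Weights on Paths}\label{app:vertex}

A path with one vertex is answered directly. For minima on longer paths, give
each input edge $uv$ the weight $\min\{w(u),w(uv),w(v)\}$, and treat maxima in
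the same way.

For group sums, let crossing an input edge from $u$ to $v$ cost $w(uv)+w(v)$,
and store both directions in the summaries. Theorem~\ref{thm:static}(a) gives
the cost $P^\uparrow(x)$ of walking from $x$ up to its root in $G$, and the cost
$P^\downarrow(x)$ of walking back down. With $c=\lca(u,v)$, the answer is
$w(u)+P^\uparrow(u)-P^\uparrow(c)+P^\downarrow(v)-P^\downarrow(c)$.

\subsection{The Common CRCW Model}\label{app:common}

The Common rule allows simultaneous writes only if they agree. We needed more
than this in two places: removing repeated query vertices, and grouping inserted
edges. Elsewhere a record is reached from only a constant number of neighbors,
so ties can be broken locally.

Repetitions among $k$ vertex names can be removed under the Common rule in
$O(W(k))$ work and $O(\log N)$ span. Keep a fixed complete binary tree over the
names, with a counter at each node that is initially zero. Each entry sets its
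leaf to one. The entries then climb in lockstep for $\lceil\log_2(1+N/k)\rceil$
levels, or to the root, setting each counter to the sum of its children's
counters. All writers to a counter agree. The last level reached has $O(k)$
nodes. A prefix sum over it, together with the counters to the left of an
entry's path, gives the rank of that entry's name among the distinct names. Each
entry writes its name at this rank and resets its counters.

Grouping is unnecessary if the inserted edges are supplied as adjacency lists.
With that input convention, all the bounds of Theorem~\ref{thm:main} hold
deterministically on the Common CRCW PRAM, for every degree.

\end{document}
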